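\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\crimp}{Crimp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\End}{End}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
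\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fV}{\mathfrak V}
\newcommand{\fW}{\mathfrak W}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\bP}{\mathbb P}

\title{Moduli spaces of non-normal singularities of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the functor of crimpings of Dai, Halpern-Leistner, Sun, Tang and Veliz by allowing the cokernel to have proper support of any dimension. For every separated morphism $X\to S$ of finite presentation, flat or not, we prove that this functor is a separated algebraic space, locally of finite presentation over $S$. Its part of finite corank $d$ is a scheme when $X$ is quasi-projective, and is quasi-projective when $X$ is quasi-affine. For projective $X$ of positive dimension it is never projective when $d\geq 3$. We settle the remaining case $d=2$ for smooth $X$: for a curve, the space is projective exactly when the genus is at least two.
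\end{abstract}

\tableofcontents

\section{Introduction}

Artin \cite{Art69} showed that the Hilbert functor of a separated morphism $X\to S$ of finite presentation is an algebraic space. Its points are ideals of $\cO_X$ whose quotient has proper support, of any dimension. Asking for subrings in place of ideals leads to a moduli problem for finite morphisms $f:X\to Y$ with $\cO_Y\subset f_*\cO_X$. When $X$ is a proper normal variety, every variety with normalization $X$ occurs in this way. The purpose of this paper is to prove the analogue of Artin's theorem for subrings, and to decide when the resulting spaces of finite corank are projective.

Dai, Halpern-Leistner, Sun, Tang and Veliz \cite{DHSTV} treated the case in which $Q=f_*\cO_X/\cO_Y$ has finite length $d$, and called such morphisms \emph{crimpings}. For $X$ flat over a quasi-compact base, they proved that the functor $\crimp^d_S(X)$ is a separated algebraic space of finite presentation, proper if $X$ is proper \cite[Theorem 2.3]{DHSTV}. Earlier, Ishii \cite{Ish80} had constructed the projective scheme of subalgebras of an Artinian algebra, and Bozlee, Guevara and Smyth \cite{BGS} had used it to study curves with given $\delta$-invariant and conductor length. All of these results concern isolated non-normal singularities.

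Our main result, Theorem~\ref{T:main}, only asks that $Q$ be flat with proper support. It therefore covers non-isolated singularities, such as a surface glued to itself along a curve, as well as finite morphisms of higher degree. It needs no flatness of $X$. It also shows that $\crimp^d_S(X)$ is a scheme when $X$ is quasi-projective.

As in \cite{DHSTV}, we use Hall's form \cite{Hal17} of Artin's criteria. The new difficulty is effectivity. In finite corank the conductor of a formal family is finite over the base, so it algebraizes automatically. In general it is a proper formal space that need not carry an ample line bundle. We prove in Theorem~\ref{T:algebraization} that a finite image of an algebraizable proper formal space is algebraizable. The proof adapts two devices from Koll\'ar's study of finite quotients \cite{Kol12}: passing to a Galois closure in the normal case, and induction by pinching. Non-flatness is handled by a two-step obstruction theory, modeled on those for the Quot functor in \cite{OS03,Hal17}.

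In Section~\ref{S:proj} we turn to projectivity. The authors of \cite{DHSTV} remark that their spaces do not seem to reduce to subschemes of projective space, and that they have no ample line bundle on $\crimp^d(\bP^1)$. We prove that there is none for $d\geq2$. More generally, $\crimp^d(X)$ is a complete non-projective scheme with projective normalization for every $d\geq3$ and every projective $X$ of positive dimension. In corank two the answer depends on $X$. We give a necessary and sufficient condition when $X$ is smooth, which for a curve says that the genus is at least two (Theorem~\ref{T:proj}). We have no such criterion for singular $X$ in corank two.

\subsection*{Conventions}
Sheaves on algebraic spaces live on the small \'etale site. We omit pushforwards along finite morphisms when no confusion can arise. We often use the following observation: if $X\to P$ is finite and surjective, $P\to Y$ is separated and of finite type, and $X\to Y$ is finite, then $P\to Y$ is proper and quasi-finite, hence finite.

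\section{The moduli space of crimpings with proper support}

\begin{defn}\label{D:crimp}
Let $X\to S$ be a separated morphism of algebraic spaces of finite presentation, and let $T$ be an $S$-scheme. A \emph{family of crimpings} of $X$ over $T$ is a finite $T$-morphism $f:X_T\to Y$ such that
\begin{enumerate}
\item $Y$ is an algebraic space of finite presentation over $T$;
\item $\cO_Y\to f_*\cO_{X_T}$ is injective;
\item its cokernel $Q$ is flat over $T$ and has support proper over $T$.
\end{enumerate}
The family has \emph{corank $d$} if the support of $Q$ is finite over $T$ and $Q$ is locally free of rank $d$ over $T$. Let $\crimp_S(X)(T)$ be the set of families up to isomorphism under $X_T$, and let $\crimp^d_S(X)(T)$ be the subset of those of corank $d$.
\end{defn}

Flatness of $Q$ makes condition (2) stable under base change, so these are functors. The space $Y$ is separated over $T$, being a finite image of $X_T$. An isomorphism of families is unique if it exists, by (2). Descent for algebraic spaces then shows that both functors are \'etale sheaves.

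\begin{thm}\label{T:main}
Let $X\to S$ be a separated morphism of algebraic spaces of finite presentation.
\begin{enumerate}
\item $\crimp_S(X)$ is an algebraic space, separated and locally of finite presentation over $S$.
\item $\crimp^d_S(X)$ is an open subspace of finite presentation over $S$. It is proper over $S$ if $X$ is.
\item If $X\to S$ is quasi-affine, then $\det Q$ is ample on $\crimp^d_S(X)$ relative to $S$.
\item Suppose that $S$ is a scheme and that any $2d$ points in a fiber of $X\to S$ lie in an affine open subspace of $X$, as happens when $X\to S$ is quasi-projective. Then $\crimp^d_S(X)$ is a scheme.
\end{enumerate}
\end{thm}

\begin{rem}
The functor of \cite{DHSTV} consists of the families of corank $d$ for which $X_T$ is flat over $T$. If $X\to S$ is flat it equals ours, so part (2) contains their theorem.
\end{rem}

\begin{rem}
Properness does not survive when $Q$ has one-dimensional support. Over $k((t))$, glue two disjoint lines in $X=\bP^3$ by $x\mapsto tx$, using Section~\ref{SS:pinch}. Suppose this extended to a family over a discrete valuation ring dominating $k[[t]]$. Then $X\times_YX$ would be closed in $X\times X$ and finite over both factors. But it would contain the closure of the graph of $x\mapsto tx$, whose special fiber contains $\bP^1\times\{0\}$.
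\end{rem}

Parts (1)--(3) are \'etale local on $S$, and the functors commute with base change in $S$. By Noetherian approximation we may therefore assume, until the proof of part (4), that $S=\Spec\Lambda$ with $\Lambda$ of finite type over $\mathbb Z$.

\begin{lem}[Limit preservation]\label{L:limit}
$\crimp_S(X)$ commutes with filtered colimits of $\Lambda$-algebras.
\end{lem}
\begin{proof}
Let $f:X_R\to Y$ be a family. By the standard approximation results \cite[Limits of Algebraic Spaces]{Stacks}, it comes from a finite morphism $f_0:X_{R_0}\to Y_0$ of separated spaces of finite type over a finitely generated subalgebra $R_0\subset R$, with cokernel $Q_0$ flat and properly supported. Replacing $Y_0$ by the schematic image of $f_0$ gives a family of crimpings. Since $Q_0$ is flat, this image commutes with base change, so the new family still pulls back to $f$. Isomorphisms between families descend by the same approximation results.
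\end{proof}

\subsection{Pinching}\label{SS:pinch}

Let $T$ be a Noetherian $S$-scheme, $Z\subset X_T$ a closed subspace, and $g:Z\to W$ a finite morphism to a separated space of finite type over $T$. By \cite[Theorem 6.1]{Art70} or \cite[Theorem 38]{Kol12}, the pushout $Y=X_T\sqcup_ZW$ exists and is of finite type over $T$. The morphism $X_T\sqcup W\to Y$ is finite and surjective, and
\[
\cO_Y=\cO_{X_T}\times_{\cO_Z}\cO_W .
\]
If $\cO_W\to\cO_Z$ is injective, then so is $\cO_Y\to\cO_{X_T}$, with the same cokernel. Hence a family of crimpings of $Z$ gives one of $X$.

Conversely, let $f$ be a family over $T$. Its \emph{conductor} $\fc=\Ann Q$ is an ideal in both $\cO_Y$ and $\cO_{X_T}$. It defines subspaces $W\subset Y$ and $Z\subset X_T$, both proper over $T$. The displayed formula holds, so $Y=X_T\sqcup_ZW$. We also call $Z$ the conductor of $f$. The set $|Z|$ is the preimage of the support of $Q$, so its formation commutes with base change.

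\begin{lem}\label{L:open}
For $U\subset X$ open, $\crimp_S(U)$ is the open subfunctor of $\crimp_S(X)$ defined by $|Z|\subset|U_T|$.
\end{lem}
\begin{proof}
By Lemma~\ref{L:limit} we may take $T$ Noetherian. The condition is open because $Z$ is proper over $T$. When it holds, $U_T$ is the preimage of an open subspace of $Y$, so $f$ restricts to a family of crimpings of $U$. Conversely, the conductor of a family of crimpings of $U$ is proper, hence closed in $X_T$. Pinching along it inverts the restriction.
\end{proof}

\subsection{Deformation theory without flatness}

Let $R'\to R$ be a surjection of $\Lambda$-algebras with nilpotent kernel $J$, and let $f:X_R\to Y$ be a family. The \'etale sites of $X_R$ and $X_{R'}$ agree. So, besides $\cA=f_*\cO_{X_R}$, we have the sheaf of $R'$-algebras $\cA'=f_*\cO_{X_{R'}}$ on $Y$.

\begin{lem}\label{L:inf}
Extensions of $f$ to $R'$ correspond bijectively to subsheaves of $R'$-algebras $\cB'\subset\cA'$ such that $\cA'/\cB'$ is flat over $R'$ and the image of $\cB'$ in $\cA$ is $\cO_Y$.
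\end{lem}
\begin{proof}
An extension $Y'$ gives $\cB'=\cO_{Y'}$. Conversely, let $\cB'$ be given. Flatness gives $\cB'\cap J^i\cA'=J^i\cB'$. Thus $\cB'/J\cB'=\cO_Y$, and $J^i\cB'/J^{i+1}\cB'$ is the image of
\[
J^i/J^{i+1}\otimes_R\cO_Y\longrightarrow J^i\cA'/J^{i+1}\cA',
\]
so it is quasi-coherent. Hence $\cB'$ defines a thickening $Y'$ of $Y$, and $\cB'\subset\cA'$ defines a morphism $X_{R'}\to Y'$ \cite[Tag 05ZJ]{Stacks}.

It remains to check the finiteness conditions. On an affine chart write $B'\subset A'$ and $Q'=A'/B'$. As $J$ is nilpotent, $B'$ is a quotient of a polynomial ring $P=R'[x_1,\dots,x_r]$, and $A'$ is finite over $P$. Since $A'$ is a finitely presented $R'$-algebra, it is a finitely presented $P$-module, and so is $Q'$. Being flat over $R'$, the module $Q'$ descends to a flat module over a Noetherian subring of $R'$. It therefore has a resolution by finite free $P$-modules. It follows that $B'=\ker(A'\to Q')$ is a finitely presented $P$-module, so $Y'$ is of finite presentation. Finally, properness of the support is insensitive to thickenings.
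\end{proof}

\begin{prop}\label{P:def}
Let $T=\Spec R$ be of finite type over $S$, and let $f:X_T\to Y$ be a family. For an $R$-module $J$, the extensions of $f$ to $R\oplus J$ form the group $\Hom(\Omega_{Y/T},J\otimes_RQ)$. A square-zero extension $R'$ of $R$ by $J$ has a natural obstruction
\[
o^1\in\Hom\bigl(f_*\mathcal{T}\!or_1^\Lambda(\cO_X,R),\,J\otimes_RQ\bigr),
\]
and, if $o^1=0$, a natural obstruction
\[
o^2\in\Ext^1(L_{Y/T},J\otimes_RQ).
\]
The family extends to $R'$ if and only if both vanish. All three groups are coherent functors of $J$.
\end{prop}
\begin{proof}
Tensoring $0\to J\to R'\to R\to0$ with $\cO_X$ over $\Lambda$ gives an exact sequence
\[
f_*\mathcal{T}\!or_1^\Lambda(\cO_X,R)\to J\otimes_R\cA\to J\cA'\to0 .
\]
Let $o^1$ be the first map followed by $J\otimes\cA\to J\otimes Q$. If an extension with cokernel $Q'$ exists, then $J\otimes Q=JQ'$. So $J\otimes\cA\to J\otimes Q$ factors through $J\cA'$, and $o^1=0$.

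Suppose that $o^1=0$, and let $\cE\subset\cA'$ be the preimage of $\cO_Y$. Then $J\cE$ is the image of $J\otimes\cO_Y$ in $J\cA'$, so $J\cA'/J\cE=J\otimes Q$. We obtain a square-zero extension of $R$-algebras
\[
0\to J\otimes Q\to\cE/J\cE\to\cO_Y\to0 .
\]
Let $o^2$ be its class \cite[III.1.2.3]{Ill71}. A subalgebra $\cB'$ as in Lemma~\ref{L:inf} lies in $\cE$ and satisfies $\cB'\cap J\cA'=J\cB'=J\cE$, so it gives a splitting. Conversely, let $\cB'\subset\cE$ be the preimage of a splitting, and put $Q'=\cA'/\cB'$. Then $Q'/JQ'=Q$ and $JQ'=J\otimes Q$, so $Q'$ is flat by the local criterion. Extensions therefore correspond to splittings. For $R'=R\oplus J$ there is a canonical splitting, and the others differ from it by derivations. Every construction here is natural in $J$.

By \cite[Theorem C]{Hal14}, the functor $J\mapsto\Hom(M,Q\otimes_RJ)$ is coherent for each complex $M$ with quasi-coherent cohomology, because $Y$ is separated and $Q$ is coherent, flat and properly supported. This gives the last assertion.
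\end{proof}

\subsection{Algebraization of finite images}

In this subsection $(R,\fm)$ is a complete local Noetherian ring. A \emph{formal space} $\fY$ is a compatible system of separated algebraic spaces $\fY_n$ of finite type over $R/\fm^n$. It has affine \'etale charts $\Spf B$, with $B$ Noetherian and $\fm$-adically complete. Kernels, images and annihilators of coherent sheaves are computed on these charts \cite[Chapter V]{Knu71}. A space $X$ separated and of finite type over $R$ has truncations $X_n$ and a completion $\widehat X$. We call $\fY$ \emph{algebraizable} if it is the completion of a proper space.

Grothendieck's existence theorem says that completion is an exact equivalence on coherent sheaves with proper support \cite[Tag 08BE]{Stacks}. Consequently, proper closed formal subspaces of $\widehat X$ come from $X$. Formal spaces finite over an algebraizable one are algebraizable, and morphisms between algebraizable formal spaces algebraize uniquely.

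\begin{lem}\label{L:formalpinch}
Let $X$ be separated and of finite type over $R$. Let $f:\widehat X\to\fY$ be finite, with $\cO_\fY\to\cO_{\widehat X}$ injective and with conductor $\fc$. If $V(\fc)\subset\fY$ is algebraizable, then $f$ is the completion of a finite morphism $X\to Y$ such that $\cO_Y\to\cO_X$ is injective with properly supported cokernel.
\end{lem}
\begin{proof}
Write $V(\fc)=\widehat W$. Its preimage is $\widehat Z$ for a proper closed subspace $Z\subset X$. The map $\widehat Z\to\widehat W$ comes from a finite morphism $Z\to W$ with $\cO_W\subset\cO_Z$. Put $Y=X\sqcup_ZW$. We must identify $\widehat Y$ with $\fY$ under $\widehat X$.

Let $P_n=X_n\sqcup_{Z_n}W_n$, which is finite over $\fY_n$. On a chart write $B\subset A$ for the rings of $\fY$ and $\widehat X$. Reduce the exact sequence $B\to A\oplus B/\fc\to A/\fc\to0$ modulo $\fm^n$. This shows that the ring of $P_n$ is a quotient of $B/\fm^nB$, by an ideal contained in the image of $B\cap\fm^nA$. By the Artin--Rees lemma, $\fY_m=P_n\otimes R/\fm^m$ for $n\gg m$. The same argument applies to $\widehat Y$, with the same spaces $P_n$.
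\end{proof}

\begin{lem}\label{L:thick}
Let $\cJ\subset\cO_\fW$ be a coherent ideal of square zero. If $V(\cJ)$ is algebraizable, then so is $\fW$.
\end{lem}
\begin{proof}
Write $V(\cJ)=\widehat V$ and $\cJ=\widehat J$. Put $J_n=\ker(\cO_{\fW_n}\to\cO_{V_n})$. By the Artin--Rees lemma, the systems $(J_n)$ and $(J/\fm^nJ)$ are pro-isomorphic. The algebras $\cE_n=\cO_V\times_{\cO_{V_n}}\cO_{\fW_n}$ are compatible square-zero extensions of $\cO_V$ by $J_n$.

Let $L=L_{V/R}$. The complex $\mathrm R\!\Hom(L,J)$ has finitely generated cohomology modules, so it is derived complete. If $K_n$ is the Koszul complex on the $n$th powers of generators of $\fm$, then $(J\otimes K_n)$ is pro-isomorphic to $(J_n)$. Hence
\[
\mathrm R\!\Hom(L,J)=\mathrm R\!\varprojlim\mathrm R\!\Hom(L,J\otimes K_n)=\mathrm R\!\varprojlim\mathrm R\!\Hom(L,J_n),
\]
and $\Ext^1(L,J)\to\varprojlim\Ext^1(L,J_n)$ is surjective. So there is an extension $W$ of $V$ by $J$ whose pushout along $J\to J_n$ is isomorphic to $\cE_n$ for every $n$.

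These isomorphisms form torsors under the finite length modules $\Hom(\Omega_{V/R},J_n)$. By the Mittag-Leffler condition they can be chosen compatibly. The maps $\cO_W\to\cE_n\to\cO_{\fW_n}$ then define $\fW\to\widehat W$. This is the identity on $\widehat V$ and on $\widehat J$, so it is an isomorphism.
\end{proof}

\begin{thm}\label{T:algebraization}
Let $Z$ be a proper algebraic space over $R$, and let $g:\widehat Z\to\fW$ be a finite morphism of formal spaces such that $\cO_\fW\to\cO_{\widehat Z}$ has nilpotent kernel. Then $\fW$ is algebraizable.
\end{thm}
\begin{proof}
On a chart $B\to A$, the hypothesis says that $\Spec A\to\Spec B$ is surjective. It is therefore inherited by closed formal subspaces of $\fW$ and their preimages. By Noetherian induction, assume that $\fW$ is nonempty and that $V(\cI)$ is algebraizable for every nonzero coherent ideal $\cI$. By Lemma~\ref{L:thick}, we may assume that $\cO_\fW$ has no nonzero nilpotent coherent ideal. Then $\cO_\fW\subset\cO_{\widehat Z}$, and this persists when $Z$ is replaced by a finite cover.

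By Lemma~\ref{L:formalpinch}, it now suffices to find an algebraizable $\fV$ and a finite morphism $\fV\to\fW$ such that $\cO_\fW\subset\cO_\fV$ has nonzero conductor.

\medskip\noindent\emph{Step 1: reduction to integral $Z$.}
If there are nonzero coherent ideals with $\cI\cap\cI'=0$, take $\fV=V(\cI)\sqcup V(\cI')$, whose conductor contains $\cI$. Suppose there are none. The kernels of the maps from $\cO_\fW$ to the completions of the reduced irreducible components of $Z$ have zero intersection. So one of them is zero, and we may replace $Z$ by that component.

\medskip\noindent\emph{Step 2: a generic quotient.}
The closed formal subspace $\widehat Z\times_\fW\widehat Z$ algebraizes to an equivalence relation $E\subset Z\times_RZ$ with finite projections $p_1,p_2$. Let $\eta=\Spec K$ be the generic point of $Z$. For $e\in|E|$, the closures of $e$, $p_1(e)$ and $p_2(e)$ have the same dimension. Hence $p_1^{-1}(\eta)$ and $p_2^{-1}(\eta)$ are the same set of generic points of $E$. The localization $E_\eta$ of $E$ at this set is a finite flat equivalence relation on $\Spec K$. Such relations on affine schemes are effective, so $E_\eta=\Spec(K\otimes_FK)$ for a subfield $F$ of finite index in $K$ that contains the image of $R$.

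Replace $Z$ by its normalization in a normal closure of $K/F$. This is a finite cover, since $R$ is excellent. It replaces $E$ by its pullback and does not change $F$. So assume that $Z$ and the extension $K/F$ are both normal. For $\sigma\in G=\operatorname{Aut}(K/F)$, the closure in $E$ of the graph of $\sigma$ is finite and birational over $Z$ under both projections. It is thus the graph of an automorphism, and $G$ acts on $Z$.

The quotient $Z/G$ exists as a proper algebraic space, and $Z\to Z/G$ is finite \cite{Ryd13}. Its function field $K^G$ is purely inseparable over $F$. If $K^G\neq F$, then $K$ has characteristic $p>0$, and we compose with a high power of the relative Frobenius over $R/p$. In either case we obtain a finite morphism $h:Z\to\overline Z$ of proper spaces whose restriction to $\Spec K$ factors through $\Spec F$.

It follows that the equalizer of $hp_1$ and $hp_2$ in $E$ contains $E_\eta$. Its ideal is therefore killed by a nonzero coherent ideal $\fa\subset\cO_Z$, acting through $p_1$.

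\medskip\noindent\emph{Step 3: the conductor.}
Let $\fV$ be the schematic image of $(g,\widehat h):\widehat Z\to\fW\times\widehat{\overline Z}$. It is finite over both factors, so it is algebraizable. On a nonempty chart of $\fW$, let $B\subset C\subset A$ be the rings of $\fW$, $\fV$ and $\widehat Z$. The completion of the equalizer is $\widehat Z\times_\fV\widehat Z$. Therefore
\[
(\fa A\otimes1)\cdot(c\otimes1-1\otimes c)=0\quad\text{in }A\otimes_BA,\qquad\text{for all }c\in C .
\]
The ring $A$ is reduced, because $Z$ is reduced and excellent. The ideal $\fa A$ has zero annihilator, because $\fa$ does and completion is flat. So $\fa A$ lies in no minimal prime of $A$.

Let $\fp$ be a minimal prime of $B$. Then $B_\fp$ is a field. The primes of $A$ over $\fp$ are minimal, so $\fa A_\fp=A_\fp$. Hence $c\otimes1=1\otimes c$ in $A_\fp\otimes_{B_\fp}A_\fp$, which forces $c\in B_\fp$. Thus $(C/B)_\fp=0$, and the conductor of $B\subset C$ is nonzero.
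\end{proof}

\subsection{Representability}

\begin{lem}[Diagonal]\label{L:diag}
The diagonal of $\crimp_S(X)$ is a closed immersion.
\end{lem}
\begin{proof}
Let $f_i:X_T\to Y_i$, for $i=1,2$, be families over an affine scheme $T$. By Lemma~\ref{L:limit} we may take $T$ Noetherian. Let $Y_3$ be the schematic image of $X_T\to Y_1\times_TY_2$. It is finite over each $Y_i$, and $D_i=\cO_{Y_3}/\cO_{Y_i}$ is a coherent subsheaf of $Q_i$.

For $T'\to T$, the two families become isomorphic exactly when the schematic image of $X_{T'}$ in $(Y_1\times_TY_2)_{T'}$ maps isomorphically to both factors. The structure sheaf of this image is the image of $\cO_{Y_{3,T'}}\to\cO_{X_{T'}}$. So the condition is that both maps $(D_i)_{T'}\to(Q_i)_{T'}$ vanish. As $Q_i$ is flat with proper support, the functor of homomorphisms $D_i\to Q_i$ is an affine $T$-scheme \cite[Theorem D]{Hal14}. Its zero section is closed, which proves the lemma.
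\end{proof}

\begin{lem}[Effectivity]\label{L:eff}
For a complete local Noetherian $\Lambda$-algebra $(R,\fm)$, the map
\[
\crimp_S(X)(R)\to\varprojlim_n\crimp_S(X)(R/\fm^n)
\]
is bijective.
\end{lem}
\begin{proof}
Injectivity follows from Lemma~\ref{L:diag} and $\bigcap\fm^n=0$. A compatible system of families is a finite morphism $\widehat{X_R}\to\fY$ that is injective on structure sheaves. Let $\fc$ be its conductor and put $\fW=V(\fc)\subset\fY$. The preimage of $\fW$ is proper, so it equals $\widehat Z$ for a proper closed subspace $Z\subset X_R$. Also $\cO_\fW\subset\cO_{\widehat Z}$. By Theorem~\ref{T:algebraization}, $\fW$ is algebraizable.

Lemma~\ref{L:formalpinch} now gives $X_R\to Y$ with the prescribed completion and with properly supported cokernel $Q$. Each $Q/\fm^nQ$ is flat over $R/\fm^n$, so $Q$ is flat along the closed fiber. Every point of its support specializes to that fiber, so $Q$ is flat.
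\end{proof}

\begin{lem}[Strong homogeneity]\label{L:hom}
Let $R'\to R$ be surjective with nilpotent kernel, let $C\to R$ be any map of $\Lambda$-algebras, and put $C'=R'\times_RC$. Then families over $C'$ correspond bijectively to pairs of families over $R'$ and $C$ that agree over $R$.
\end{lem}
\begin{proof}
Let $f_1$ over $R'$ and $f_2$ over $C$ both restrict to $f_0$ over $R$, with targets $Y_i$ and cokernels $Q_i$. The map $C'\to C$ is surjective with nilpotent kernel. For $V\to Y_2$ affine and \'etale, $f_2^{-1}(V)$ lifts uniquely to an \'etale map $\Spec A'\to X_{C'}$. The three families give compatible flat quotients $M_1,M_2,M_0$ of $A'\otimes R'$, $A'\otimes C$ and $A'\otimes R$.

Flat $C'$-modules are equivalent to compatible triples of flat modules, the inverse functor being the fiber product \cite[Th\'eor\`eme 2.2]{Fer03}. So $M'=M_1\times_{M_0}M_2$ is flat and restricts to each $M_i$. The map $A'\to M'$ is surjective, because it is so modulo a nilpotent ideal. Its kernel is a subalgebra, being the intersection of the preimages of two subalgebras.

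As $V$ varies, these kernels form a sheaf on $Y_2$. By Lemma~\ref{L:inf} it defines a family over $C'$ restricting to $f_1$ and $f_2$. Any other such family has a flat cokernel with the same three restrictions. It therefore defines the same subsheaf.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
(1) Over an excellent base, \cite[Theorem A]{Hal17} shows that an \'etale sheaf is an algebraic space, locally of finite presentation, if it is limit preserving, strongly homogeneous and effective, and has coherent deformation functors and coherent multi-step obstruction theories at affine points of finite type. These conditions are Lemmas~\ref{L:limit}, \ref{L:hom} and \ref{L:eff} and Proposition~\ref{P:def}. Separatedness is Lemma~\ref{L:diag}.

(2) The support of $Q$ is proper, so it is finite over an open subset of the base. There $Q$ is locally free, and openness follows.

For boundedness we repeat the argument of \cite[Section 2.1]{DHSTV}. The space $\Hilb^n(X/S)$ is of finite type \cite{Ryd11}, and is proper if $X$ is. In the Grassmann bundle of rank $d$ quotients of the universal algebra, let $\mathcal H_{n,d}$ be the closed subspace where the kernel is a subalgebra. Pinching defines $\mathcal H_{n,d}\to\crimp_S^d(X)$. Over a field, $\cO_Y/\fc$ embeds in $\End(Q)$, so the conductor has length at most $d^2+d$. The spaces $\mathcal H_{n,d}$ with $n\leq d^2+d$ therefore cover $\crimp^d_S(X)$. It is thus of finite type, and it is proper if $X$ is.

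(3) By Lemma~\ref{L:open} we may assume that $X=\Spec A$. Let $\Gr_d(A)$ be the Grassmannian of locally free rank $d$ quotients of the $\Lambda$-module $A$. This is a scheme, usually not of finite type; compare its use for Quot schemes in \cite{GLS07}. It is covered by the affine open subsets on which a section $a_1\wedge\dots\wedge a_d$ generates the determinant of the universal quotient.

For a family over an affine base $\Spec R$, the target is affine by Chevalley's theorem. It is thus the spectrum of $\ker(A\otimes R\to Q)$. So $\crimp^d_S(X)\to\Gr_d(A)$ is a monomorphism. It is of finite type by (2), and hence quasi-affine by Zariski's main theorem. Therefore $\crimp^d_S(X)$ is a scheme covered by quasi-affine nonvanishing loci of sections of $\det Q$. This means that $\det Q$ is ample.

(4) Consider a crimping of corank $d$ over an algebraically closed field. If a point $y$ in the support of $Q$ has $r$ preimages, then $Q_y$ has length at least $\max(1,r-1)\geq r/2$. So the conductor has at most $2d$ points. By hypothesis they lie in an affine open $U\subset X$, which we may shrink to lie over an affine open $S_0\subset S$. By Lemma~\ref{L:open}, which is preserved by base change, and by (3), the spaces $\crimp^d_{S_0}(U)$ form an open cover by schemes.
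\end{proof}

\section{Projectivity in finite corank}\label{S:proj}

From now on $X$ is a projective scheme of positive dimension over an algebraically closed field $k$, of any characteristic. By Theorem~\ref{T:main}, $\crimp^d(X)$ is a proper scheme. We describe a crimping by its subalgebra $B\subset A$, where $\Spec A\subset X$ is any affine open containing the conductor.

In corank one, $\cO_Y\to\End_T(Q)=\cO_T$ is surjective with kernel $\fc$. So $W=T$, and $Z$ is flat of degree two over $T$. Thus $\crimp^1(X)$ is $H:=\Hilb^2(X)$, the subscheme $Z$ corresponding to the subalgebra $k+I_Z$.

\subsection{Corank at least three}

Call $Z_1,\dots,Z_d\in H$ \emph{independent} if $A\to\bigoplus\cO_{Z_i}/k$ is surjective. This is an open condition on $H^d$. On this open set, pinching the union of the $Z_i$ defines a morphism to $\crimp^d(X)$, with value $\bigcap(k+I_{Z_i})$. Reduced subschemes are independent if they are the edges of a forest. They remain independent after adding one nonreduced $Z_i$, since a derivative is not a linear combination of evaluations.

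\begin{prop}\label{P:three}
If $d\geq3$, then $\crimp^d(X)$ is not projective.
\end{prop}
\begin{proof}
Choose an integral curve in $X$, with normalization $C$. Choose distinct smooth points $q_1,\dots,q_d,p_3^0,\dots,p_d^0$ of that curve, and put $V=C\setminus\{q_1,\dots,q_d\}$. For each $i$ there is a morphism $C\to H$ given by $p\mapsto p+q_i$. Let $\psi:C^3\dashrightarrow\crimp^d(X)$ send $(p_1,p_2,p_3)$ to the crimping defined by
\[
p_1+q_1,\quad p_2+q_2,\quad p_3+q_3,\quad p_4^0+q_4,\quad\dots,\quad p_d^0+q_d .
\]
The criterion above shows that $\psi$ is defined on $V^3$, at $(p,q_1,u)$ for $p,u\in V$, and at $(p,p,p_3^0)$ for \emph{every} $p\in C$. Moreover,
\begin{equation}\label{E:triple}
\psi(p,q_1,u)=\psi(p,p,u)\qquad(p,u\in V),
\end{equation}
because on both sides the first two conditions identify the three points $p,q_1,q_2$.

Suppose that $L$ is very ample on $\crimp^d(X)$. The map $\psi$ is defined away from codimension two. So $\psi^*L$ extends to a line bundle $N$ on $C^3$, and its sections extend too. If $\Gamma\subset C^3$ is a smooth curve meeting the domain of $\psi$, and $\gamma$ is the extension of $\psi$ to $\Gamma$, then
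\begin{equation}\label{E:ineq}
\deg\gamma^*L\leq N\cdot\Gamma,
\end{equation}
with equality if $\Gamma$ lies in the domain.

For $I\subset\{1,2,3\}$, let $n_I$ be the degree of $N$ on a curve where the coordinates in $I$ are equal and vary, while the others are constant. It does not depend on the constants. By \eqref{E:ineq}, each $n_i$ is positive. Put $c_{ij}=n_{ij}-n_i-n_j$. The theorem of the cube \cite[\S6]{Mum70} gives $n_{123}=\sum n_i+\sum_{i<j}c_{ij}$.

Pull $N$ back to $C\times C$ along $(p,u)\mapsto(p,q_1,u)$ and along $(p,u)\mapsto(p,p,u)$. By \eqref{E:triple}, the two pullbacks agree on $V\times V$, so they differ by fibers of the two projections. If $F_1,F_2$ are such fibers, the class $\Delta-F_1-F_2$ is orthogonal to both. Intersecting with it gives
\[
c_{13}=n_{123}-n_{12}-n_3=c_{13}+c_{23}.
\]
Hence $c_{23}=0$. Permuting the three indices in this argument gives $c_{12}=0$.

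Finally let $\gamma(p)=\psi(p,p,p^0_3)$. Equality holds in \eqref{E:ineq} for this curve, so $\deg\gamma^*L=n_{12}=n_1+n_2$. By \eqref{E:triple}, $\gamma$ also extends $p\mapsto\psi(p,q_1,p^0_3)$, so $\deg\gamma^*L\leq n_1$. This contradicts $n_2>0$.
\end{proof}

\subsection{Corank two}

In this subsection $X$ is also smooth and connected, of dimension $n$. Put $\cK=\crimp^2(X)$. The scheme $H$ is smooth, and its universal subscheme is $\cZ\cong\Bl_\Delta X^2$. Let $\pi:M\to H\times H$ be the blow-up of the diagonal. It parameterizes subschemes $\xi\subset H$ of length two together with an ordering of their support.

For such a $\xi$, the map $A\to\cO_{\cZ_\xi}/\cO_\xi$ is surjective. Otherwise $\xi\to\Gr_1(A)$ would be constant, whereas it is a monomorphism by the proof of Theorem~\ref{T:main}(3). The kernel is a subalgebra. Pinching the image of $\cZ_\xi$ in families gives a morphism
\[
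\phi:M\to\cK .
\]
Up to a line bundle from $H\times H$, the pullback $\phi^*\det Q$ is the ideal of the exceptional divisor. So it has degree one on a line in a fiber of $\pi$.

Fix an Albanese morphism $\alpha:X\to\Alb X$, and write $[p,r]$ for the image of $\alpha(p)-\alpha(r)$ in $\Alb X/\pm1$. Let $\Sigma=\Sym^4(\Alb X/\pm1)$, a projective variety. Define $\chi:M\to\Sigma$ by sending a point over the pair of cycles $(p+q,\,r+s)$ to
\[
[p,r]+[p,s]+[q,r]+[q,s].
\]

\begin{lem}\label{L:fibers}
The morphism $\phi$ is surjective, and $\chi$ is constant on its fibers. The conductor of $\phi(\xi)$ has length at most four and support $\{p,q,r,s\}$.
\end{lem}
\begin{proof}
Let $B\subset A$ have corank two, with conductor subschemes $Z\to W$. The algebra $\cO_W=B/\fc$ is a commutative subalgebra of $\End_k(Q)$, so it has dimension one or two. If $B=\phi(\xi)$, then $B$ acts on $Q=\cO_{\cZ_\xi}/\cO_\xi$ through $\cO_\xi$, which acts faithfully. In that case $\cO_W\subset\cO_\xi$.

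Suppose that $\dim\cO_W=2$. A non-scalar $2\times2$ matrix has a cyclic vector, so $Q$ is free of rank one over $\cO_W$. Then $Z\to W$ is flat of degree two and defines $W\to H$. This map is not constant, because $Z\subset X$ has length four. So it is a closed immersion, and $\phi(W)=B$. If also $\phi(\xi)=B$, then $\cO_W=\cO_\xi$ and $\cO_Z=\cO_{\cZ_\xi}$, so $\xi=W$.

Suppose that $\cO_W=k$. Then $Z$ has length three and $B=k+I_Z$. In this case $\phi(\xi)=B$ if and only if $\xi\subset\Hilb^2(Z)$. The scheme $\Hilb^2(Z)=\crimp^1(Z)$ is the zero scheme of the cubic form $v\mapsto v\wedge v^2$ on the projective line of $\cO_Z/k$. It therefore contains a subscheme of length two. If $Z=Z'\sqcup\{s\}$ with $Z'$ of length two, then $Z'$ is a reduced isolated point of $\Hilb^2(Z)$, so $\xi$ cannot be supported there alone. It follows in all cases that $\xi$ lies over $(p+q,\,q+s)$ for some labeling $p+q+s$ of the cycle of $Z$. Then $\chi(\xi)=[p,q]+[p,s]+[q,s]+[q,q]$, which does not depend on the labeling.
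\end{proof}

Thus $\chi$ descends to a map of sets $\cK(k)\to\Sigma(k)$, and its fibers are closed. Let $\Pi\subset\cK$ be the closed subset where the conductor is supported at a single point. It maps to the point $4[0]\in\Sigma$.

\begin{lem}\label{L:semi}
The scheme $\cK\setminus\Pi$ is seminormal.
\end{lem}
\begin{proof}
For schemes of finite type over $k$, seminormality can be checked on complete local rings \cite{GT80}. Fix a point outside $\Pi$. Now let $A$ denote the product of the complete local rings of $X$ at the points of its conductor, and let $B_0\subset A$ be its subalgebra. By Lemma~\ref{L:inf}, its deformations over an Artinian local $k$-algebra $R$ are the subalgebras $B\subset A\otimes R$ lifting $B_0$ with free quotient. Each contains a power of the radical of $A$, so passing to completions loses nothing.

If $Q$ is supported at two points, the deformation problem is a product of two problems of corank one, and is smooth. Otherwise $B_0$ is local and $A$ has at least two factors. Then $B_0$ surjects onto some factor. If not, it would be a proper subalgebra of the product of its images, which already has codimension at least two.

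Write $A=A_1\times A_2$, where $B_0$ surjects onto $A_2=k[[z_1,\dots,z_n]]$. Then $A_1$ surjects onto $Q$, and its unit $e$ is not in $B_0$. Choose $x\in A_1$ such that $e,x$ is a basis of $Q$.

A deformation satisfies $A\otimes R=B\oplus Re\oplus Rx$. Put $I=B\cap(A_1\otimes R)$. Then $D=Re\oplus I$ is a subalgebra of corank one in $A_1\otimes R$, and $I$ is the kernel of an $R$-point $\epsilon:D\to R$. There are unique elements $b_j=(\lambda_je+\beta_jx,\,z_j)\in B$ with $\lambda_j,\beta_j\in R$, and
\[
B=I\oplus R[[b_1,\dots,b_n]].
\]
Conversely, any lift $(D,\epsilon,\lambda,\beta)$ of the data for $B_0$ defines a deformation by this formula, provided that $\beta_jxI\subset I$ for all $j$.

Let $\fc$ be the conductor of $D$. Then $I$ consists of the elements $c-\epsilon(c)e$ with $c\in\fc$, and
\[
\beta_jx\,(c-\epsilon(c)e)=\beta_jxc-\beta_j\epsilon(c)x .
\]
Since $xc\in\fc$ and $x$ is a basis modulo $D$, the condition is equivalent to $\beta_j\epsilon(\fc)=0$.

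The pair $(D,\epsilon)$ is an $R$-point of the universal target $\cY=(X\times H)\sqcup_\cZ H$. Our complete local ring is therefore a complete local ring of
\[
\cO_\cY[\lambda,\beta]/(\beta_1\fc,\dots,\beta_n\fc)
=\bigl(\cO_{X\times H}\times_{\cO_\cZ}\cO_H\bigr)[\lambda]\times_{\cO_H[\lambda]}\cO_H[\lambda,\beta].
\]
A reduced ring is seminormal if each solution of $b^3=c^2$ has the form $(a^2,a^3)$ \cite{Swa80}, and $a$ is unique in any reduced ring. So a fiber product of seminormal rings over a reduced ring is seminormal. This applies here, since $X$, $H$ and $\cZ$ are smooth.
\end{proof}

\begin{prop}\label{P:two}
$\cK$ is projective if and only if $\det Q$ is ample on each fiber of $\chi$ in $\cK$.
\end{prop}
\begin{proof}
\emph{Sufficiency.} Let $\cG$ be the reduced image of $(\phi,\chi):M\to\cK\times\Sigma$. By Lemma~\ref{L:fibers}, $\cG\to\cK$ is a finite universal homeomorphism. By hypothesis $\det Q$ is relatively ample for $\cG\to\Sigma$. So $\det Q\otimes\chi^*\cO(m)$ is ample on $\cG$ for $m\gg0$. Ampleness descends along finite surjections of proper schemes, so it suffices to descend a power of $\chi^*\cO(1)$ to $\cK$.

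In positive characteristic, a power of any line bundle descends along a finite universal homeomorphism \cite[Lemma 1.4]{Kee99}. In characteristic zero, $\cG\to\cK$ is an isomorphism over $\cK\setminus\Pi$ by Lemma~\ref{L:semi}. A hyperplane missing $4[0]$ trivializes $\chi^*\cO(1)$ over a neighborhood of $\Pi$. Gluing with the trivial bundle on that neighborhood gives the descent.

\medskip\noindent\emph{Necessity.} Let $L$ be ample, and let $e>0$ be the degree of $\phi^*L$ on a line in a fiber of $\pi$. Then
\[
\phi^*\bigl(L\otimes(\det Q)^{-e}\bigr)=\pi^*N
\]
for a symmetric line bundle $N$ on $H\times H$. Since ampleness is a numerical property, it suffices to show that $N$ has degree zero on curves contracted by $\chi$.

The degree of $N$ is the same on any two lifts to $M$ of a curve in $\cK$. We use two pairs of lifts, both given by the proof of Lemma~\ref{L:fibers}.
\begin{itemize}
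\item[(a)] For $Z=\{p,q,s\}$ reduced, $k+I_Z$ has lifts over $(p+q,\,q+s)$ and over $(p+q,\,p+s)$.
\item[(b)] For $Z=Z'\sqcup\{s\}$, with $Z'$ of length two supported at $p$, it has lifts over $(Z',\,p+s)$ and over $(p+s,\,p+s)$.
\end{itemize}
If $n\geq2$, fix $p$ and $s$ in (b), and let $Z'$ run along a line in $\bP(T_pX)$. The second lift is constant in $H\times H$, so $N$ has degree zero on the first. By symmetry, the pullback of $N$ to $(\Bl_\Delta X^2)^2$ comes from a line bundle $N_0$ on $X^4$. This is trivially true if $n=1$.

For maps $p,q,r,s$ from a smooth proper curve to $X$, let $\nu(p,q,r,s)$ be the degree of $N_0$. The theorem of the cube and the symmetries of $N_0$ give
\begin{align*}
\nu(p,q,r,s)={}&a(p)+a(q)+a(r)+a(s)+b(p,q)+b(r,s)\\
&+c(p,r)+c(p,s)+c(q,r)+c(q,s).
\end{align*}
Here $a$ is the degree of a line bundle on $X$, and $b,c$ are the degrees of line bundles on $X^2$ that are trivial on both axes through a base point. Such divisorial correspondences are pulled back from $(\Alb X)^2$. So $b$ and $c$ depend only on the maps to $\Alb X$ modulo constants, and they vanish if either argument is constant.

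Let $p$ be nonconstant, and let $q\neq s$ be constant. From (a) we get $\nu(p,q,q,s)=\nu(p,q,p,s)$, that is, $a(p)=-c(p,p)$. Choose a rational tangent direction along $p$. From (b) we get $\nu(p,p,p,s)=\nu(p,s,p,s)$, which then gives $b(p,p)=0$. Both identities also hold for constant $p$.

A curve contracted by $\chi$ lifts, after a finite cover, to maps $p,q,r,s$ whose composites with $\alpha$ differ by constants. Hence $\nu(p,q,r,s)=-4c(p,p)+4c(p,p)=0$.
\end{proof}

\begin{thm}\label{T:proj}
Let $X$ be a projective scheme of positive dimension over an algebraically closed field.
\begin{enumerate}
\item For every $d$, $\crimp^d(X)$ is a proper scheme, and the normalization of its reduction is projective.
\item It is projective for $d\leq1$, and is not projective for $d\geq3$.
\item If $X$ is smooth and connected, then $\crimp^2(X)$ is projective if and only if $\det Q$ is ample on each fiber of $\chi$.
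\item If $X$ is a smooth connected curve of genus $g$, then $\crimp^2(X)$ is projective if and only if $g\geq2$.
\end{enumerate}
\end{thm}
\begin{proof}
Any finite subset of $\crimp^d(X)$ lies in $\crimp^d(U)$ for some affine open $U\subset X$. This is quasi-projective by Theorem~\ref{T:main}(3), so the subset lies in an affine open. The same then holds on the normalization. By Benoist's theorem \cite{Ben13}, a normal variety with this property is quasi-projective. This proves (1).

For (2), $\crimp^0(X)$ is a point and $\crimp^1(X)=\Hilb^2(X)$, and the rest is Proposition~\ref{P:three}. Part (3) is Proposition~\ref{P:two}.

For (4), the curve $p\mapsto k+I_{3p}$ lies in $\Pi$, and $\det Q$ restricts to $\omega_X^{3}$ on it. So the criterion fails if $g\leq1$.

Let $g\geq2$. The map $(p,r)\mapsto\alpha(p)-\alpha(r)$ is quasi-finite off the diagonal. Indeed, a nontrivial coincidence $p+r'\sim p'+r$ forces both divisors into the unique hyperelliptic pencil. If $p,q,r,s$ are not all equal, then each point of $\{p,q,r,s\}$ occurs in one of the pairs $(p,r),(p,s),(q,r),(q,s)$ having distinct entries. So on a fiber of $\chi$ other than $\Pi$, all conductors are supported in one finite set. That fiber lies in $\crimp^2(U)$ for an affine open $U$, where $\det Q$ is ample.

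It remains to treat $\Pi$. A subalgebra with conductor supported at $p$ contains $\fm_p^4$, by Lemma~\ref{L:fibers}. So $\Pi$ is the bijective image of a closed subscheme of the Grassmann bundle of rank two quotients of $\cE=\cI_\Delta/\cI_\Delta^4$ over $X$. The bundle $\bigwedge^2\cE$ is an iterated extension of $\omega_X^3$, $\omega_X^4$ and $\omega_X^5$, so it is ample. By the Pl\"ucker embedding, $\det Q$ is ample on $\Pi$. Part (3) now shows that $\crimp^2(X)$ is projective.
\end{proof}

\end{document}
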